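\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\algA}{{\mathbf A}}
\newcommand{\algB}{{\mathbf B}}
\newcommand{\algC}{{\mathbf C}}
\newcommand{\algD}{{\mathbf D}}
\newcommand{\algS}{{\mathbf S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\tupl}[1]{\overline{#1}}
\newcommand{\col}[3]{\begin{pmatrix}#1\\#2\\#3\end{pmatrix}}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\HasPath}{HasPath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the local to global theorem\\ for path Maltsev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

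\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Kazda and
Valeriote~\cite{KV}: a finite idempotent algebra satisfies a \emph{path Maltsev
condition} as soon as it satisfies it locally. Maltsev terms, majority terms,
and chains of J\'onsson, Gumm or Hagemann-Mitschke terms of a prescribed length
are all described by such conditions.

A path condition amounts to a list of identities in two variables. To satisfy it
locally means that, however we choose one pair of elements for each identity,
there are terms that make each identity true at its pair. There are only
polynomially many choices to try, so the theorem yields a polynomial time
algorithm for each fixed path condition.

Several cases were known before~\cite{KV}. Freese and Valeriote~\cite{FV} dealt
with Maltsev and majority terms, and Valeriote and Willard~\cite{VW} with
Hagemann-Mitschke terms. Horowitz~\cite{Horowitz} obtained results of the same
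kind for another family of conditions, which includes near unanimity and edge
terms. For arbitrary paths, the only earlier proof that we know is the original
one. It works in powers of the algebra and raises the exponents one at a time.
This takes a lemma on partial lifting of walks and three separate induction
steps~\cite[Lemmas 14 and 16--18]{KV}. Each step calls on the induction
hypothesis twice, and the last one also needs an auxiliary relation.

Our proof has no induction. We take a counterexample with as few edges as
possible and show that if a walk in it fails to be a solution at just one place,
then the two elements that should have been equal generate the whole algebra
sitting at that place (Lemma~\ref{lemGap}). By idempotence, only a constant
homomorphism can identify these two elements. The counterexample therefore
survives \emph{every} nonconstant homomorphism, and coordinate projections turn
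it into a local one. Using quotient maps in place of projections, we also find
that path conditions depend only on the simple divisors of the algebra
(Corollary~\ref{corSimple}).

We keep from~\cite{KV} the testing digraphs and the idea of choosing new
generators in a minimal one; our Lemma~\ref{lemRungs} is a version of Lemmas 13
and 15 of that paper. Projecting a minimal counterexample to one coordinate is a
familiar move for idempotent algebras, see~\cite{BJ,FV}. The calculation that
handles backward edges is the classical way of making a majority term from a
Pixley term, which Lipparini~\cite{Lipparini} has used to reverse edges of
pattern paths. The proof of the main theorem below relies on no outside result.

\section{Preliminaries}

We follow~\cite{BS} for the basic notions of universal algebra. We write
$V(\algA)$ for the variety generated by an algebra $\algA$, and
$\Sg(g_1,\dots,g_m)$ for the subuniverse generated by $g_1,\dots,g_m$. This
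subuniverse consists of the values $t(g_1,\dots,g_m)$ of all $m$-ary terms $t$,
so a homomorphism $h$ maps it onto $\Sg(h(g_1),\dots,h(g_m))$. Terms act on
tuples coordinatewise. A \emph{divisor} of $\algA$ is a homomorphic image of a
subalgebra of $\algA$.

Throughout the paper, $\algA$ is a finite algebra that is \emph{idempotent},
meaning that $t(x,\dots,x)\approx x$ holds for all terms $t$. All other algebras
belong to $V(\algA)$ and so are idempotent too.

\begin{observation}\label{obsIdem}
Let $\algB$ be generated by $a$ and $b$.
\begin{enumerate}[(a)]
\item A homomorphism $h\colon\algB\to\algD$ with $h(a)=h(b)$ is constant.
\item A subuniverse of $\algB\times\algD$ that contains $(a,e)$ and $(b,e)$
  contains $B\times\{e\}$.
\end{enumerate}
\end{observation}
\begin{proof}
Each element of $B$ is $s(a,b)$ for some term $s$, and $s(x,x)\approx x$.
\end{proof}

\section{Path Maltsev conditions}

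This section recalls the setting of~\cite{KV}, states the theorem and derives
the algorithm from it. The theorem is proved in Section~\ref{secProof}.

\subsection{From paths to identities}

A \emph{pattern path} $P$ of length $n\geq1$ has vertices $0,1,\dots,n$ and
$n$ directed edges. Its $i$-th edge is either $(i-1,i)$, a \emph{forward} edge,
or $(i,i-1)$, a \emph{backward} edge. Each edge is also marked as \emph{solid}
or \emph{dashed}. We fix $P$, and whenever an index $i$ is under discussion we
write $(p,q)$ for the $i$-th edge of $P$.

The Maltsev condition $M(P)$ asks for binary terms $s_0,\dots,s_n$ and ternary
terms $t_1,\dots,t_n$ such that $s_0(x,y)\approx x$, $s_n(x,y)\approx y$, and
for $i=1,\dots,n$,
\begin{align*}
t_i(x,x,y)&\approx s_p(x,y),\\
t_i(x,y,y)&\approx s_q(x,y),\\
t_i(x,y,x)&\approx x\quad\text{if the $i$-th edge is solid.}
\end{align*}
In the language of~\cite{KV}, such a sequence $s_0,\dots,s_n$ is a $P$-shaped
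walk from $x$ to $y$ in the digraph $K(\algA)$.

\subsection{Examples}

Paths made of dashed backward edges give Hagemann-Mitschke terms, and paths made
of solid forward edges give directed J\'onsson terms. For $n=1$ these are a
Maltsev term and a majority term, respectively. Solid edges that alternate in
direction, beginning with a forward one, give the usual J\'onsson terms.
Appending a dashed backward edge to either kind of J\'onsson path gives the
corresponding kind of Gumm terms.

\subsection{The local property}

\begin{definition}\label{defTest}
Let $\cK\subseteq V(\algA)$. A \emph{test over $\cK$} is a list of pairs
\[
(a_0,b_0),\dots,(a_n,b_n),\qquad (c_1,d_1),\dots,(c_n,d_n)
\]
such that $c_i=d_i$ whenever the $i$-th edge of $P$ is dashed. Each pair
consists of two elements of a member of $\cK$, which may vary from pair to pair.
The \emph{algebras of the test} are $\algB_i$ and $\algC_i$, with universes
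$B_i=\Sg(a_i,b_i)$ and $C_i=\Sg(c_i,d_i)$. For $i=1,\dots,n$ we put
\[
E_i=\Sg\left(\col{c_i}{a_p}{a_q},\col{d_i}{a_p}{b_q},\col{c_i}{b_p}{b_q}\right)
\leq \algC_i\times\algB_p\times\algB_q .
\]

We view $B_0,\dots,B_n$ as disjoint sets of vertices, and a triple
$(f,u,v)\in E_i$ as an \emph{edge} from $u$ to $v$ with \emph{label} $f$. The
edge is \emph{good} if $f=c_i$. A \emph{walk} is a sequence
$w_j,w_{j+1},\dots,w_k$ with $w_i\in B_i$ in which consecutive vertices
$w_{i-1}$, $w_i$ are joined by a good edge, that is, $(c_i,w_p,w_q)\in E_i$. A
single vertex counts as a walk. A \emph{solution} of the test is a walk from
$a_0$ to $b_n$.
\end{definition}

\begin{observation}\label{obsTests}
If $\algA$ satisfies $M(P)$, then every test over $V(\algA)$ has a solution.
Otherwise, some test over the class of finite powers of $\algA$ has none.
\end{observation}
\begin{proof}
Suppose that $s_i$, $t_i$ witness $M(P)$. Applied to the generators of $E_i$,
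the term $t_i$ gives a good edge from $s_p(a_p,b_p)$ to $s_q(a_q,b_q)$. Hence
the vertices $s_i(a_i,b_i)$ form a solution.

For the second claim, let $x,y\in A^{A^2}$ be the two binary projections. Take
the test in which all pairs are $(x,y)$, except that $(c_i,d_i)=(x,x)$ at dashed
edges. The members of $E_i$ are then the edges from $t(x,x,y)$ to $t(x,y,y)$ for
ternary terms $t$. Their label is $t(x,y,x)$ if the $i$-th edge of $P$ is solid,
and $x$ if it is dashed. So a solution of this test provides terms for $M(P)$.
\end{proof}

\begin{definition}
The algebra $\algA$ satisfies $M(P)$ \emph{locally} if every test over
$\{\algA\}$ has a solution.
\end{definition}

This is the property $\HasPath_P(1,\dots,1;1,\dots,1)$ of~\cite{KV}. The
convention there is to allow any $c_i,d_i$ at a dashed edge and to let a walk
use any member of $E_i$. Setting $d_i=c_i$ has the same effect, since it makes
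all of $E_i$ good and does not change which vertices are joined.

\begin{theorem}[{Kazda and Valeriote~\cite[Theorem 7]{KV}}]\label{thmMain}
Let $P$ be any pattern path. A finite idempotent algebra satisfies $M(P)$ if and
only if it satisfies $M(P)$ locally.
\end{theorem}

We record the algorithmic consequence first. Suppose that $\algA$ is given by
finitely many operation tables. Let $\|\algA\|$ be the total number of their
entries and $r$ the largest arity. We may assume that $r\geq2$, and so
$\|\algA\|\geq|A|^2$, since otherwise all term operations are projections and
only the question whether $|A|=1$ matters.

\begin{corollary}[cf.~{\cite[Corollaries 8 and 9]{KV}}]\label{corTime}
Fix a pattern path $P$ with $n$ edges, $\ell$ of them solid. Whether a finite
idempotent algebra $\algA$ satisfies $M(P)$ is decidable in time
$O(r|A|^6\|\algA\|^3+|A|^{2n+2\ell+4})$, and in time
$O(r|A|^4\|\algA\|^2+|A|^{2n+4})$ if $\ell=0$.
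\end{corollary}
\begin{proof}
For fixed $m$, a subuniverse of $\algA^m$ can be computed from its generators in
time $O(r\|\algA\|^m)$, by~\cite[Proposition 6.1]{FV}. In a test over
$\{\algA\}$, the relation $E_i$ is a subuniverse of $\algA^3$ determined by six
elements of $A$. At a dashed edge the label can be ignored, which leaves a
subuniverse of $\algA^2$ determined by four elements. Tabulate all of these
relations. Then, for each of the $|A|^{2n+2\ell+2}$ tests, compute in turn the
vertices of $B_1,\dots,B_n$ that can be reached by a walk from $a_0$. This takes
$O(|A|^2)$ steps per test.
\end{proof}

In particular, time $O(r|A|^{4m+2}\|\algA\|^3)$ suffices for $m$ J\'onsson terms
or $m+1$ Gumm terms, directed or not, and time $O(r|A|^{2m+2}\|\algA\|^2)$
suffices for $m$ Hagemann-Mitschke terms. These are the bounds stated
in~\cite{KV}.

\section{From local to global}\label{secProof}

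Let $\cK$ be a class of finite members of $V(\algA)$. A test over $\cK$ is
\emph{critical} if it has no solution and its number of edges
$|E_1|+\dots+|E_n|$ is least among all tests over $\cK$ with no solution. In the
three lemmas below, $T$ is a critical test, with notation as in
Definition~\ref{defTest}.

A \emph{rail} is a walk $\tupl w=(w_0,\dots,w_n)$ of full length. It is a
\emph{top rail} if $w_0=a_0$ and a \emph{bottom rail} if $w_n=b_n$. Thus
$\tupl a=(a_0,\dots,a_n)$ is a top rail and $\tupl b=(b_0,\dots,b_n)$ is a bottom
rail. A term applied to rails gives a rail, because idempotence preserves the
labels $c_i$. In particular, every vertex $s(a_k,b_k)$ lies on a rail, namely
$s(\tupl a,\tupl b)$. By continuing along such a rail, we can extend any walk
from $a_0$ to a top rail, and any walk to $b_n$ to a bottom rail.

A \emph{rung} from a rail $\tupl u$ to a rail $\tupl v$ is an edge
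$(f,u_p,v_q)\in E_i$, with any label $f$ (see Figure~\ref{figRails}). The
generators of $E_i$ are the $i$-th edge of $\tupl a$, a rung from $\tupl a$ to
$\tupl b$, and the $i$-th edge of $\tupl b$. Our first lemma says that any other
top and bottom rails would do as well.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[vert/.style={circle,draw,thick,minimum size=8mm,inner sep=1pt}]
  \foreach \i in {0,1,2,3}{
    \node[vert] (u\i) at (2.6*\i,1.6) {$u_{\i}$};
    \node[vert] (v\i) at (2.6*\i,0) {$v_{\i}$};
    \node at (2.6*\i,-0.9) {$B_{\i}$};
  }
  \node at (-1,1.6) {$a_0={}$};
  \node at (8.8,0) {${}=b_3$};
  \foreach \s/\e in {0/1,2/1,2/3}{
    \draw[->,thick] (u\s)--(u\e);
    \draw[->,thick] (v\s)--(v\e);
    \draw[->,thick,dotted] (u\s)--(v\e);
  }
\end{tikzpicture}
\end{center}
\caption{A top rail, a bottom rail and rungs (dotted), when the edges of $P$ are
$(0,1)$, $(2,1)$ and $(2,3)$.}\label{figRails}
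\end{figure}

\begin{lemma}\label{lemRungs}
Let $\tupl u$ be a top rail and $\tupl v$ a bottom rail. Then each $E_i$ contains
a rung from $\tupl u$ to $\tupl v$, and any such rung, together with the $i$-th
edges of $\tupl u$ and $\tupl v$, generates $E_i$. Consequently
$B_k=\Sg(u_k,v_k)$ for all $k$, and $C_i=\Sg(c_i,f)$ for the label $f$ of any
such rung in $E_i$.
\end{lemma}
\begin{proof}
Assume first that every $E_i$ contains a rung from $\tupl u$ to $\tupl v$, and
choose any one, with label $f_i$. The pairs $(u_i,v_i)$ and $(c_i,f_i)$ form a
test over $\cK$. Its $i$-th relation $E_i'$ is generated by the three edges named
in the statement, so $E_i'\subseteq E_i$. Since $u_0=a_0$ and $v_n=b_n$, a
solution of this test would solve $T$. Hence it has none, and $E_i'=E_i$ for all
$i$ because $T$ is critical. Projecting to single coordinates gives the last
sentence of the lemma.

It remains to find the rungs. Each $E_i$ has edges to $b_q$ from both $a_p$ and
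$b_p$, hence also from $u_p$, by Observation~\ref{obsIdem}(b). The previous
paragraph therefore applies to $\tupl u$ and $\tupl b$, and shows that
$B_q=\Sg(u_q,b_q)$. Now $E_i$ has edges from $u_p$ to both $u_q$ and $b_q$, hence
also to $v_q$, by the same observation.
\end{proof}

\begin{lemma}\label{lemGap}
Let $u_0,\dots,u_j$ be a walk with $u_0=a_0$, and let $v_k,\dots,v_n$ be a walk
with $v_n=b_n$.
\begin{enumerate}[(a)]
\item If $j=k$, then $B_k=\Sg(u_k,v_k)$.
\item If $j=k-1$ and an edge of $E_k$ with label $f$ joins $u_{k-1}$ and $v_k$,
  then $C_k=\Sg(c_k,f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend the two walks to a top rail $\tupl u$ and a bottom rail $\tupl v$.
Lemma~\ref{lemRungs} gives~(a). It also gives~(b) if the $k$-th edge of $P$ is
forward, since the given edge is then a rung from $\tupl u$ to $\tupl v$.

If the $k$-th edge of $P$ is backward, the given edge is $(f,v_k,u_{k-1})$. By
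Lemma~\ref{lemRungs}, it is the value of some term $t$ at generators of the form
$(c_k,u_k,u_{k-1})$, $(g,u_k,v_{k-1})$, $(c_k,v_k,v_{k-1})$. Thus
\[
t(u_{k-1},v_{k-1},v_{k-1})=u_{k-1}\qquad\text{and}\qquad t(u_k,u_k,v_k)=v_k .
\]
So there is a top rail $\tupl u'$ that follows $\tupl u$ up to $B_{k-1}$ and
$t(\tupl u,\tupl v,\tupl v)$ from there on, and a bottom rail $\tupl v'$ that
follows $t(\tupl u,\tupl u,\tupl v)$ up to $B_k$ and $\tupl v$ from there on. The
edge
\[
t\left(\col{c_k}{u_k}{u_{k-1}},\col{f}{v_k}{u_{k-1}},\col{c_k}{v_k}{v_{k-1}}\right)
=\col{t(c_k,f,c_k)}{u'_k}{v'_{k-1}}\in E_k
\]
is a rung from $\tupl u'$ to $\tupl v'$. By Lemma~\ref{lemRungs},
$C_k=\Sg(c_k,t(c_k,f,c_k))\subseteq\Sg(c_k,f)$.
\end{proof}

\begin{lemma}\label{lemImage}
Choose one of the pairs of $T$, let $\algD$ be the algebra it generates, and let
$h$ be a homomorphism from $\algD$ to a member of $\cK$. Suppose that $h$ is not
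constant, or that $|D|=1$. Then replacing the chosen pair by its image under $h$
gives a critical test.
\end{lemma}
\begin{proof}
The relations of the new test are the images of the relations $E_i$, with $h$
applied in the coordinates that belong to $\algD$. So the new test has no more
edges than $T$, and we need only show that it has no solution. Suppose that it
has one, and choose a preimage in $T$ for each of its $n$ edges.

If $\algD$ is $\algB_k$, the preimages form a walk from $a_0$ to some
$u_k\in B_k$ and a walk from some $v_k\in B_k$ to $b_n$, with $h(u_k)=h(v_k)$.
(For $k=0$ the first walk is just $a_0$, and for $k=n$ the second is just $b_n$.)
If $\algD$ is $\algC_k$, they form a walk from $a_0$ to $b_n$, except that the
label $f$ of the $k$-th edge is only known to satisfy $h(f)=h(c_k)$.

In both cases the two elements identified by $h$ are distinct, as $T$ has no
solution, and they generate $\algD$, by Lemma~\ref{lemGap}. So $|D|>1$, and $h$
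is constant by Observation~\ref{obsIdem}(a). This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $\algA$ satisfies $M(P)$, then it does so locally by
Observation~\ref{obsTests}. If it does not, the same observation shows that there
is a critical test over the class of finite powers of $\algA$. Go through its
pairs one by one, projecting each to a coordinate in which its two members differ
(or to any coordinate, if they are equal). By Lemma~\ref{lemImage} the test stays
critical at each step. We end with a test over $\{\algA\}$ that has no solution.
\end{proof}

Nothing in Lemma~\ref{lemImage} requires $h$ to be a projection, and this gives a
little more.

\begin{corollary}\label{corSimple}
Let $\algA$ be a finite idempotent algebra and let $\algS$ be the direct product
of its simple divisors, one of each isomorphism type. Then $\algA$ and $\algS$
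satisfy the same conditions $M(P)$.
\end{corollary}
\begin{proof}
If $\algA$ satisfies $M(P)$, then so does $\algS\in V(\algA)$. Otherwise, by
Theorem~\ref{thmMain}, there is a critical test over the class of divisors of
$\algA$. Factor its nontrivial algebras, one by one, by maximal proper
congruences. By Lemma~\ref{lemImage} the resulting test has no solution. Its
algebras lie in $V(\algS)$, so $\algS$ fails $M(P)$ by
Observation~\ref{obsTests}.
\end{proof}

For a Maltsev term, this corollary also follows from a theorem of
Bergman~\cite{Bergman}: if the join of two idempotent varieties is congruence
permutable, then so is their Maltsev product.

\section{Conclusion}

The proof uses the shape of $P$ when it cuts a would-be solution into two pieces,
each containing only one of the endpoints $a_0$ and $b_n$, and completes the
pieces to rails. Some restriction on the condition is unavoidable, since local
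satisfaction does not imply global satisfaction for minority terms~\cite{KOVZ} or
for symmetric terms of arity at least three~\cite{KK}. Kazda and Valeriote ask
about conditions described by structures other than paths. For such a condition,
one could begin by checking whether its critical tests satisfy
Lemma~\ref{lemGap}.

Our argument shows that terms exist without constructing them. A circuit for a
Maltsev term of a finite idempotent algebra, if there is one, can be found in
polynomial time~\cite{KOVZ}. We do not know whether the same is true for every
condition $M(P)$.

\end{document}
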